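# Every c.e. set is well-compressible: joins and density in the c.e. K-, C- and rK-degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every computably enumerable (c.e.) set $A$ there is a c.e. set $D$ such that $A\restriction n$ and $D\restriction\lfloor n/2\rfloor$ can be computed from each other with $O(1)$ bits of advice. We deduce that the $K$-, $C$- and $rK$-degrees of c.e. sets form dense upper semilattices, in which every degree splits over every smaller degree. This settles the density problem posed by Barmpalias in 2013 and the three open questions listed by Barmpalias, Zhang and Zhan.

## 1. Introduction

We identify subsets of $\mathbb N$ with infinite binary sequences. Let $C$ and $K$ denote plain and prefix-free Kolmogorov complexity. Downey, Hirschfeldt and LaForte [8] studied the following preorders, where the constants do not depend on $n$:

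- $X\le_K Y$ if $K(X\restriction n)\le K(Y\restriction n)+O(1)$.
- $X\le_C Y$ if $C(X\restriction n)\le C(Y\restriction n)+O(1)$.
- $X\le_{rK}Y$ if $C(X\restriction n\mid Y\restriction n)=O(1)$.

The third implies the other two. The *density problem* [2, Question 10] asks whether the c.e. sets are dense under these preorders. The usual density arguments need to combine two c.e. sets into one. The ordinary join $A\oplus B$ does not work here, because it moves information from position $n$ to position $2n$.

This led Barmpalias, Zhang and Zhan [6] to call a c.e. set $A$ *well-compressible* if some c.e. set $D$ satisfies

$$C\big(A\restriction n\mid D\restriction\lfloor n/2\rfloor\big)=O(1)\quad\text{and}\quad C\big(D\restriction\lfloor n/2\rfloor\mid A\restriction n\big)=O(1).\tag{1}$$

### Previous results

For left-c.e. reals, all three preorders are dense and have joins (see [8, 6]). The join there is addition of reals, which does not preserve being a c.e. set.

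For c.e. sets, Barmpalias, Hölzl, Lewis and Merkle [3] proved downward density and the existence of a greatest degree. Density fails for the stronger $ibT$ and $cl$ reducibilities, by Barmpalias and Lewis [4] and Day [7].

To our knowledge, the best previous results are those of [6]:

- The first condition in (1) can always be met on its own.
- Every c.e. set $A$ has a c.e. subset $D\equiv_{rK}A$ with at most half as many elements below each $n$. This reduces the number of elements, but not the length of the prefix.
- If $B<_rA$ are both well-compressible, where $r\in\{rK,C,K\}$, then some c.e. set lies strictly between them.

That paper ends with three open questions:

1. Is every c.e. set well-compressible?
2. Does every c.e. $A$ have a c.e. $D$ with $A\equiv_K D\oplus\emptyset$?
3. Are the c.e. sets dense under $\le_K$, $\le_C$ and $\le_{rK}$?

It also records the existence of joins as open for all three preorders.

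### New results

We answer all of these questions positively.

**Theorem 1.** Every c.e. set $A$ is well-compressible. An index of a set $D$ satisfying (1) can be computed from an index of $A$. In particular, $A\equiv_{rK}D\oplus\emptyset\equiv_{rK}\emptyset\oplus D$.

**Theorem 2.** Let $r\in\{rK,C,K\}$, and let $A,B$ be c.e. sets.

1. There is a c.e. set $J$ that is a least upper bound of $A$ and $B$ under $\le_r$, even among all reals. It satisfies
$$K(J\restriction n)=\max\{K(A\restriction n),K(B\restriction n)\}+O(1),$$
and likewise for $C$.
2. If $B<_rA$, there are $\le_r$-incomparable c.e. sets $F_0,F_1$ with least upper bound $A$ such that $B<_rF_i<_rA$ for $i=0,1$. In particular, the c.e. $r$-degrees are dense.

Section 5 gives a further consequence for the $k$-even game of [6].

### Method

Our proof uses a game resembling the one behind Barmpalias and Liu's construction of a real that is not $rK$-reducible to any random real [5]. They treat $rK$-coding as an online game with bounded capacity. Their attacker wins by making the coder occupy capacity throughout a region, and then attacking again inside that region.

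We play for the coder, and our strategy prevents such saturation. Regions have prices that rise as they fill, which keeps saturated regions sparse at every scale. Requests that meet a saturated region are served from a small reserve.

Multiplicative prices are standard in online load balancing [1]. Freezing saturated regions is in the spirit of Beck [9], and the hierarchy of sparse exceptions is in the spirit of Gács [10]. Games for the compression problem, and the counters of Section 3.1, appear in [6]. The proofs below are self-contained, and the constants are not optimized.

## 2. The coding game

Fix
$$M=2^{35},\qquad T=2^{51}.$$

The board consists of *cells* $0,1,2,\dots$. At each stage, one *token* arrives at a cell chosen by an adversary. Each cell receives at most $M$ tokens in total. After each arrival, the coder may make one *cut*, at a cell of his choice.

**Theorem 3.** The coder has a computable strategy with the following properties.

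- **(a)** Each cell is cut at most $M/2$ times.
- **(b)** For every $n$, during any interval of stages with no cut at a cell $\le n$, fewer than $T$ tokens arrive at cells $\le n$.
- **(c)** For every $n$, if cuts at cells $\le n$ are made at stages $s<s'$, then a token arrives at a cell $\le n$ at some stage in $(s,s']$.

*Proof of Theorem 1 from Theorem 3.* Enumerate $A$ without repetitions. When $a$ appears, play a token at cell $\lfloor a/M\rfloor$. When the coder cuts at $z$, enumerate into $D$ the least unused integer in $[zM/2,(z+1)M/2)$. Such an integer exists by (a).

Given $D\restriction(mM/2)$, run the construction until all its elements have appeared. By (b), fewer than $T$ further elements enter $A$ below $mM$. Given their number as advice, we can compute $A\restriction mM$.

Conversely, given $A\restriction mM$, run the construction until all its elements have appeared. By (c), at most one element enters $D$ below $mM/2$ at later stages. So one bit of advice determines $D\restriction(mM/2)$. (This counting argument is that of [3, Lemma 2.1].)

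For arbitrary $n$, take $m=\lfloor n/M\rfloor$ and include the boundedly many remaining bits in the advice. This proves (1).

Finally, each of $(D\oplus\emptyset)\restriction n$ and $(\emptyset\oplus D)\restriction n$ determines, and is determined by, $D\restriction\lfloor n/2\rfloor$ with $O(1)$ advice. ∎

## 3. Proof of Theorem 3

### 3.1. When to cut

A token is *pending at $n$* if it lies in a cell $\le n$ and no cut has been made at a cell $\le n$ since it arrived. A cell $n$ is *overloaded* if at least $T$ tokens are pending at $n$.

If no cell is overloaded after an arrival, the coder does not cut. Otherwise, let $n$ be the least overloaded cell, and define:

- the *stack*: the set of tokens pending at $n$;
- the *hull* $H$: the interval of cells from the leftmost token of the stack to $n$;
- the *period*: the time since the last cut at a cell $\le n$, or since the start of the game if there has been no such cut.

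Cell $n$ contains a token of the stack, since otherwise $n-1$ would be overloaded. So the search for $n$ is finite. Also,
$$|H|\ge T/M=2^{16}.$$
The coder will cut at some cell of $H$.

**Lemma 4.** Properties (b) and (c) hold however the cut is chosen in $H$.

*Proof.* After a cut at $d\le n$, no tokens are pending at cells $\ge d$. Cells below $d$ are not overloaded, by the minimality of $n$. Thus no cell is overloaded at the end of any stage, which gives (b).

Suppose (c) fails for a cell $m$ and stages $s<s'$. Let $n$ be the least overloaded cell at stage $s'$. The token arriving at $s'$ caused the overload, so it lies in a cell $\le n$. By assumption it lies above $m$, so $n>m$.

The cut at stage $s$ was therefore at a cell $\le n$. Hence every token in the stack at stage $s'$ arrived after stage $s$. The leftmost of these lies at or below the cut made at $s'$, and so in a cell $\le m$. This is a contradiction. ∎

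It remains to choose the cuts so that (a) holds.

### 3.2. Blocks and prices

Define powers of two by
$$L_0=L_1=1,\qquad w_i=2^{2i+15}L_i\quad(i\ge0),\qquad L_{i+1}=2w_i\quad(i\ge1).$$
For all $i\ge0$,
$$L_{i+2}/L_i\le 2^{4i+34}\qquad\text{and}\qquad 3w_i\le L_{i+2}.\tag{2}$$

A *block of level $i$* is an interval of cells $[aL_i,(a+1)L_i)$, tagged with its level. The *children* of a block of level $i+2$ are the blocks of level $i$ inside it.

This gives two separate *hierarchies*, one of even levels and one of odd levels. In each, the leaves are single cells, and any two cells lie in a common block. A block of level $i$ has *height* $\lfloor i/2\rfloor$.

The coder maintains a positive rational *value* $x(B)$ for each block $B$. Initially $x(B)=2^{-4i-34}$, where $i$ is the level of $B$. A block is *full* if $x(B)\ge1/16$.

The *price* of a cell $z$ in a block $V\ni z$ is
$$\pi_V(z)=\prod_B\frac{x(B)}{1+x(B)},$$
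where $B$ ranges over the proper descendants of $V$ that contain $z$. If $V$ is a leaf, the product is $1$. When $U$ is $V$ or a descendant of $V$, common factors cancel to give
$$\frac{\pi_V(u)}{\pi_V(z)}=\frac{\pi_U(u)}{\pi_U(z)}\qquad(u,z\in U).\tag{3}$$

A *$\delta$-operation at $z$ below $V$* multiplies $x(B)$ by $1+\delta\pi_B(z)$ for every proper descendant $B$ of $V$ containing $z$. All these prices are evaluated before the operation.

For a non-leaf block $B$, put
$$P(B)=\prod_{B'\text{ a child of }B}\big(1+x(B')\big).$$
If the child $B'$ contains $z$, then
$$\frac{1+x(B')\big(1+\delta\pi_{B'}(z)\big)}{1+x(B')}=1+\delta\pi_B(z).\tag{4}$$
So the operation multiplies $P(B)$ by $1+\delta\pi_B(z)$ whenever $B\ni z$ is $V$ or a non-leaf descendant of $V$. It changes no other $P(B)$.

### 3.3. Purchases

Let $V$ be a non-leaf block. Let $z,u_1,\dots,u_t$ be cells of $V$, not necessarily distinct, with $1\le t\le2^{20}$.

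A *purchase of $z$ in $V$, paid by $u_1,\dots,u_t$*, consists of a $(-2^{-31})$-operation at each $u_l$ in turn, followed by a $2^{-24}$-operation at $z$. All these operations are below $V$. The purchase is *legal* if both of the following hold when it begins:

- **(L1)** No proper descendant of $V$ containing one of $z,u_1,\dots,u_t$ is full.
- **(L2)** $\sum_{l=1}^t\pi_V(u_l)\ge 2^9\,\pi_V(z)$.

Values will change only through legal purchases. Each purchase of $z$ will account for at most one cut at $z$. An *operation in $B$* means any operation, in the hierarchy of $B$, at a cell of $B$.

**Lemma 5.** Every sequence of legal purchases has the following properties.

1. All values stay in $(0,1/8)$, and a full block remains full.
2. Let $z\in V$. Suppose that during some time interval, each proper descendant of $V$ that contains $z$ has at most $2^{21}4^h$ operations in it, where $h$ is its height. Then $\pi_V(z)$ changes by a factor between $1/2$ and $2$.
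3. A block of level $i+2$ has at most $2^{i+10}$ full children.
4. If a cell pays at most $2M$ times in one hierarchy, counted with multiplicity, then it is purchased at most $M/8$ times in that hierarchy.

*Proof.* **Part 1.** By (L1), a purchase changes only values that start below $1/16$. All multipliers are positive. Only the last operation increases values, and it does so by a factor of at most $1+2^{-24}$.

**Part 2.** If $B$ has height $h$, then all prices $\pi_B$ are at most $8^{-h}$, by Part 1. So an operation in $B$ changes $\ln x(B)$ by at most $2^{-23}8^{-h}$. Other operations do not change $x(B)$.

The change in $\ln\frac{x}{1+x}$ is at most the change in $\ln x$, in absolute value. Thus $\ln\pi_V(z)$ changes by at most
$$\sum_{h\ge0}2^{21}4^h\cdot2^{-23}8^{-h}=\tfrac12<\ln2.$$

**Part 3.** Consider a purchase in $V$, and let $\pi$ denote the prices at its start. The purchase has at most $2^{21}$ operations, so Part 2 applies throughout it. By (4) and (L2), it multiplies $P(V)$ by at most
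$$\exp\Big(2\cdot2^{-24}\pi_V(z)-\tfrac12\cdot2^{-31}\sum_l\pi_V(u_l)\Big)\le1.$$
It leaves $x(V)$ unchanged. For every other non-leaf block $B$, it leaves $P(B)/x(B)$ unchanged, by (4). So no purchase increases any ratio $P(B)/x(B)$.

Let $B$ have level $i+2$. Initially $x(B)=2^{-4i-42}$, and $P(B)<e$ by (2). Hence after every purchase,
$$P(B)\le e\cdot 2^{4i+42}x(B)<2^{4i+42}.$$
Each full child contributes a factor of at least $17/16$, and $(17/16)^{16}\ge2$. So there are at most $16(4i+42)\le2^{i+10}$ full children.

**Part 4.** The leaf of this cell starts with value at least $2^{-38}$. After $b$ purchases of the cell, Part 1 gives
$$2^{-38}(1+2^{-24})^b(1-2^{-31})^{2M}<1.$$
Taking logarithms yields $2^{-25}b\le27+2^{-29}M$. Therefore $b\le2^{30}+M/16\le M/8$. ∎

### 3.4. Where to cut

We write $\pi_V(p)$ for the price of the cell of a token $p$. When a token pays, it pays at its own cell.

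**On arrival.** When a token $p$ arrives, the coder does the following in each hierarchy. He looks for the least cell $z$ to the right of $p$ that can legally be purchased, with $p$ as the only payer, in the least block containing both. If there is one, he makes this purchase and calls $z$ the *option* of $p$ in that hierarchy. He does not cut there yet.

This search is effective. Choose a block $[0,L_m)$ of the hierarchy that contains $p$ and has all the hierarchy's previously changed blocks as proper descendants. For $z\ge L_m$, neither (L1) nor the ratio of the prices of $z$ and $p$ depends on $z$. So it suffices to test $z\le L_m$.

**On overload.** The coder next checks for an overloaded cell. Suppose there is one, and take $n$, the stack, $H$ and the period as in Section 3.1.

Let $j$ be least with $L_j\ge|H|$. Then $j\ge2$, and $H$ meets at most two blocks of level $j$. Choose one of them, $V$, that contains at least $T/2$ tokens of the stack. We have
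$$2w_i\le|H|\qquad(0\le i\le j-2).\tag{5}$$
For $i=0$ this says $2^{16}\le|H|$. For $i\ge1$ it follows from $2w_i=L_{i+1}\le L_{j-1}<|H|$.

Call a block of height $h$ *busy* if there have been more than $2^{21}4^h$ operations in it during the period. There are three cases. Ties are broken in any fixed computable way.

**Case 1.** Some proper descendant $B$ of $V$ contains a token $u$ of the stack and is full or busy.

Let $i\le j-2$ be the level of $B$. An *$i$-window* is an interval $[aw_i,(a+1)w_i)$. For an $i$-window $W$, let $W^*$ be its union with the adjacent $i$-windows.

By (5), $H$ has a subinterval of length $2w_i$ containing $u$. This subinterval contains an $i$-window $W$, and $u\in W^*$. Since $L_i$ divides $w_i$, we get
$$W\subseteq H\qquad\text{and}\qquad B\subseteq W^*.$$

Among the cells $z\in W$ with $z\equiv2^i\pmod{2^{i+1}}$, the coder cuts at one that has received the fewest Case 1 cuts. We say this cut is *charged to $(i,W)$*.

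If Case 1 does not apply, let $p$ be a leftmost token among the tokens of the stack that lie in $V$.

**Case 2.** In the hierarchy of $V$, the token $p$ has an option $z\le n$.

The coder cuts at $z$, which lies in $H$. This option has not been used before, because a cut at $z$ after the arrival of $p$ would have stopped $p$ from being pending at $n$.

**Case 3.** Neither of the previous cases applies.

The coder chooses $2^{20}$ tokens of the stack in $V$. With these as payers, he purchases the cell of $p$ in $V$, and cuts at that cell.

**Lemma 6.** The purchase in Case 3 is legal.

*Proof.* By induction, all earlier purchases were legal, so Lemma 5 applies to them. Condition (L1) holds because Case 1 does not apply.

Let $u$ be one of the payers. Consider the moment when the coder searched for the option of $p$ in this hierarchy. We claim that at that moment the prices of the two cells satisfied
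$$\pi_V(u)\ge2^{-9}\pi_V(p).$$

This is clear if $u$ and $p$ lie in the same cell. Otherwise the cell of $u$ is to the right of $p$ and is at most $n$. Since $p$ has no option $\le n$, it could not legally purchase that cell. Condition (L1) held for that purchase, since the relevant blocks are not full now and full blocks remain full. So (L2) failed, and the claim follows from (3).

That moment lies within the period, and no proper descendant of $V$ containing $p$ or $u$ is busy. By Lemma 5(2), each of the two prices has since changed by a factor of at most $2$. So now $\pi_V(u)\ge2^{-11}\pi_V(p)$. Summing over the $2^{20}$ payers gives (L2). ∎

The strategy is therefore well defined and always cuts in $H$. It is computable, since all values are rational and only finitely many have changed at any time.

### 3.5. Counting the cuts

**Cases 2 and 3.** A token that pays in Case 3 lies at or to the right of the resulting cut. It is therefore never again pending at any cell. So each token pays at most twice in each hierarchy: once on arrival and once in Case 3.

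Hence each cell pays at most $2M$ times per hierarchy. By Lemma 5(4), it is purchased at most $M/8$ times per hierarchy. Every cut in Case 2 or 3 uses its own purchase of the cell being cut. These two cases therefore cut each cell at most $M/4$ times.

It also follows that there are at most $3M$ operations at each cell in each hierarchy.

**Case 1.** Fix $i$ and an $i$-window $W$, and consider two cuts charged to $(i,W)$. At the later one, the hull contains $W$. So the overloaded cell lies at or to the right of the earlier cut, and the later period begins no earlier than that cut. Thus the cuts charged to $(i,W)$ have pairwise disjoint periods and pairwise disjoint stacks.

First count those for which the block $B$ was full. By (2), $W^*$ meets at most two blocks of level $i+2$. By Lemma 5(1) and (3), at most $2^{i+11}$ blocks of level $i$ in $W^*$ ever become full. Each such cut has its own token $u$ in one of these blocks. The number of these cuts is therefore at most
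$$2^{i+11}L_iM=\frac{w_iM}{2^{i+4}}.$$

Now count those for which $B$ was busy. The period of each contains more than $2^{21}4^{\lfloor i/2\rfloor}\ge2^{i+20}$ operations at cells of $W^*$, in the hierarchy of level $i$. There are at most $3w_i\cdot3M$ such operations altogether. The number of these cuts is therefore at most
$$\frac{9w_iM}{2^{i+20}}\le\frac{w_iM}{2^{i+4}}.$$

So at most $w_iM/2^{i+3}$ cuts are charged to $(i,W)$. They are spread as evenly as possible over $w_i/2^{i+1}$ cells, so each of these cells receives at most $M/4$ of them.

A cell is congruent to $2^i$ modulo $2^{i+1}$ for at most one $i$, and lies in exactly one $i$-window. Hence Case 1 cuts each cell at most $M/4$ times.

In total, each cell is cut at most $M/2$ times. This is (a). Together with Lemma 4, it proves Theorem 3, and hence Theorem 1. ∎

## 4. Joins, splitting and density

The next lemma is the standard argument about which of two approximations settles last, used in [8, 6].

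**Lemma 7.** Let $X_0,X_1$ be c.e., let $X=X_0\cup X_1$, and suppose $X_0,X_1\le_{rK}X$. Then
$$K(X\restriction n)=\max_iK(X_i\restriction n)+O(1),$$
and likewise for $C$. Moreover, for each $r\in\{rK,C,K\}$, the set $X$ is a least upper bound of $X_0,X_1$ among all reals.

*Proof.* Given $X_i\restriction n$, enumerate both sets until every element of $X_i\restriction n$ has appeared. Then output the current union below $n$. For the $i$ whose enumeration below $n$ finishes last, the output is $X\restriction n$. Hence
$$\min_i C(X\restriction n\mid X_i\restriction n)=O(1).$$

This gives the upper bounds on the complexity of $X\restriction n$. It also shows that $X_0,X_1\le_rZ$ implies $X\le_rZ$ for every real $Z$. The hypothesis $X_i\le_{rK}X$ gives the remaining inequalities. ∎

*Proof of Theorem 2.* Apply Theorem 1 to $A$ and $B$ to obtain c.e. sets $D$ and $E$ with
$$A\equiv_{rK}\emptyset\oplus D\qquad\text{and}\qquad B\equiv_{rK}E\oplus\emptyset.$$
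Put $J=E\oplus D$. Part 1 follows from Lemma 7, applied to $E\oplus\emptyset$ and $\emptyset\oplus D$.

For Part 2, suppose $B<_rA$, so that $J\equiv_rA$. We use Sacks' splitting method [11]. We partition $D$ into c.e. sets $D_0,D_1$, put $F_i=E\oplus D_i$, and ensure that $J\not\le_rF_i$.

*Construction.* For $k=2e+i$ with $i\in\{0,1\}$, let $Q(k,n)$ be the following statement, according to whether $r$ is $K$, $C$ or $rK$:

- $K(J\restriction n)\le K(F_i\restriction n)+e$;
- $C(J\restriction n)\le C(F_i\restriction n)+e$;
- $C(J\restriction n\mid F_i\restriction n)\le e$.

Let $Q_s(k,n)$ be the same statement for the stage $s$ approximations to the sets and complexities. It is decidable, and for fixed $k,n$ it agrees with $Q(k,n)$ for all large $s$.

Let $\ell_s(k)$ be the largest $\ell\le s$ such that $Q_s(k,n)$ holds for all $n<\ell$. Put $R_s(k)=\max_{t\le s}\ell_t(k)$. Then $R_s(k)$ is unbounded in $s$ if and only if $Q(k,n)$ holds for all $n$.

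When $a$ enters $D$ at stage $s+1$, find the least $k=2e+i\le s$ with $a<R_s(k)$, and put $a$ into $D_{1-i}$. If there is no such $k$, put $a$ into $D_0$.

*Verification.* Suppose that $R_s(k)$ is unbounded for some $k$, and let $k=2e+i$ be the least such number. Then $J\le_rF_i$.

Moreover, $D_i$ is computable. Given $a$ larger than all values $R_s(k')$ with $k'<k$, find $s\ge k$ with $R_s(k)>a$. After stage $s$, the number $a$ cannot enter $D_i$.

It follows that $F_i\equiv_{rK}B$. So $A\equiv_rJ\le_rB$, a contradiction. Hence every $R_s(k)$ is bounded in $s$, and $J\not\le_rF_i$ for $i=0,1$.

We can compute $D_i\restriction m$ from $D\restriction m$ by waiting for each element to be assigned. Thus $B\le_{rK}F_i\le_{rK}J$, and so $F_i<_rA$.

Since $J=F_0\cup F_1$, Lemma 7 shows that $J$ is a least upper bound of $F_0$ and $F_1$. If $F_i\le_rF_{1-i}$, then $J\le_rF_{1-i}$, which is false. So $F_0$ and $F_1$ are incomparable. Both lie above $B$, so both lie strictly above $B$. ∎

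## 5. The $k$-even game

Barmpalias, Zhang and Zhan [6] proposed the $k$-even game as a simplified model of compression. They showed that the first player wins for $k=2,3$ and left $k\ge4$ open.

We consider the game in the following form. In each round, the first player names a set $R$ of $k$ natural numbers, disjoint from her earlier sets. The second player must answer with an even number in $[\min R,\max R]$ that he has not used before. He wins if he can always answer.

**Corollary 8.** For every $k\ge2^{53}$, the second player has a computable winning strategy.

*Proof.* Assign each number $a$ to cell $\lfloor a/M\rfloor$, and run one play of the strategy of Theorem 3 across all rounds.

Given $R$, discard its elements in the cells of $\min R$ and $\max R$. At least $k-2M\ge2T$ elements remain. Play $2T$ of them as tokens, and let $a\le b$ be the least and greatest cells played.

By (b), at least two cuts are made at cells $\le b$ during these stages. By (c), at most one of them is below $a$. So some cut is at a cell $z\in[a,b]$, and
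$$[zM,(z+1)M)\subseteq[\min R,\max R].$$

Answer with an unused even number in $[zM,(z+1)M)$. This interval contains $M/2$ even numbers, and each answer in it corresponds to a different cut at $z$. By (a), an unused one exists. ∎

We do not determine the least $k$ for which the second player wins.
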